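\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ve{\varepsilon}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\setlength{\parskip}{2pt}

\title[Nodal domains seen from a random point]
{On toral nodal domains seen from a random point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This Note gives a short proof of Bourgain's theorem that certain deterministic eigenfunctions of the flat two-torus have as many nodal domains as the random wave model predicts. The count is written exactly as the mean reciprocal area of the domain through a random point, and one passes to the limit in this mean.
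\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Bourgain's paper \cite{Bo}, which carries the Nazarov--Sodin law over from random waves to individual eigenfunctions of $\T^2=\R^2/\Z^2$. Let $\rho$ be the uniform probability measure on $S^1$ and put $e(t)=e^{2\pi it}$. The random wave is the smooth centered Gaussian field $G$ on $\R^2$ with
\[
\mathbb E[G(y)G(y')]=\int_{S^1}e\big(u\cdot(y-y')\big)\,d\rho(u).
\]
Let $n_R$ be the number of its nodal domains contained in the disc $B_R=\{|y|<R\}$. Nazarov and Sodin \cite{N-S1}, \cite{N-S2} showed that
\be\label{nu}
\bar\nu=\lim_{R\to\infty}\frac{\mathbb E[n_R]}{\pi R^2}
\ee
exists and is positive. Bourgain proved that, under arithmetical hypotheses, the same constant governs the number of nodal domains of a toral eigenfunction.

His idea, on which we also rely, is to rescale the eigenfunction around a random point and to recognize a Gaussian field from the moments. The proof in \cite{Bo} groups the frequencies into arcs, couples the resulting sums with Gaussian variables, and applies the stability lemmas and the main theorem of Nazarov and Sodin. Buckley and Wigman \cite{B-W} extended it to more general coefficients and limiting measures. Ingremeau \cite{I} and Romaniega and Sartori \cite{R-S} recast the method as weak convergence in a function space, and we borrow that language (see also \cite{A-B-L}). All these proofs count the domains inside a large window. They must then compare the local counts with the global one, and dispose of the large domains by a separate estimate on the nodal length or the doubling index.

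We use no window for the eigenfunction. If $D_x$ is the nodal domain of $f$ containing $x$ and $|D_x|$ is its area, the number of nodal domains is exactly
\be\label{id}
N_f=\int_{\T^2}\frac{dx}{|D_x|}.
\ee
The analogous formula for the number of clusters per vertex is classical in percolation \cite[Ch.~4]{G}, and its version for $\bar\nu$ is noted in \cite[\S1.1.3]{N-S2} (see also \cite{B-M-W}). The point of this Note is that one can pass to the limit in \eqref{id} directly. Only one domain has to be followed, locally uniform convergence suffices for this, and large domains are negligible because of their weight. Thus we need no nodal length bound, no integral-geometric sandwich and no $C^1$ stability lemmas. The arcs disappear as well, and the existence of the limit \eqref{nu} comes out of the argument.

Let us fix notation. For $E=\lambda^2$ a sum of two squares, put $\cE=\cE_E=\{\xi\in\Z^2:|\xi|^2=E\}$ and $W=|\cE|$. Let $E\to\infty$ along some sequence, and for each $E$ take
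\be\label{f}
f(x)=\sum_{\xi\in\cE}a_\xi\, e(x\cdot\xi),\qquad a_{-\xi}=\bar a_\xi,\qquad \sum|a_\xi|^2=1,
\ee
so that $-\Delta f=4\pi^2Ef$. A relation $\xi_1+\dots+\xi_\ell=0$ in $\cE$ is \emph{non-degenerate} if no non-empty proper sub-sum vanishes. Set
\[
\rho_E=\sum_{\xi\in\cE}|a_\xi|^2\delta_{\xi/\lambda},\qquad
S_\ell=\sum_{\substack{\xi_1+\dots+\xi_\ell=0\\ \text{non-degenerate}}}|a_{\xi_1}\cdots a_{\xi_\ell}|.
\]
Our two hypotheses, of distribution and of independence, are
\begin{itemize}
\item[(D)] $\rho_E\to\rho$ weakly;
\item[(I)] $S_\ell\to0$ for each fixed $\ell\ge3$.
\end{itemize}
Since $\rho$ has no atoms, (D) implies that $\|a\|_\infty=\max|a_\xi|\to0$.

In Sections 2 and 3 we show that (D) and (I) imply
\be\label{main}
N_f/E\to\bar\nu,
\ee
which is written in \cite{Bo} as $4\pi N_f/E\to\sigma=4\pi\bar\nu$. This contains the main result of \cite{Bo} (see Proposition \ref{P}). Section 4 derives its three unconditional versions, Theorems \ref{T2}, \ref{T3} and \ref{T4}, numbered as in \cite{Bo}. The statement for almost all $E$ is obtained from the classical theorems of Landau and Hecke. The other two use the theorem of \cite{E-S-S} on unit equations, as they do in \cite{Bo}.

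\section{Local behavior of the eigenfunction}

Choose $x\in\T^2$ uniformly at random and put
\[
F_x(y)=f(x+y/\lambda),\qquad y\in\R^2.
\]
We regard $F_x$ as a random element of the Polish space $C(\R^2)$, with the topology of locally uniform convergence.

\begin{lemma}\label{L1}
Under {\rm(D)} and {\rm(I)}, $F_x$ converges in law to $G$.
\end{lemma}

\begin{proof}
By Parseval, $\mathbb E|\partial^\alpha F_x(y)|^2\le(2\pi)^{|2\alpha|}$. Hence $\mathbb E\|F_x\|^2_{H^2(B_R)}=O(R^2)$ uniformly in $E$. As $H^2(B_R)$ embeds compactly in $C(\overline{B_R})$, the laws are tight. It remains to treat a finite real linear combination
\[
Y=\sum_jt_jF_x(y_j)=\sum_{\xi\in\cE}b_\xi\,e(x\cdot\xi),\qquad
b_\xi=a_\xi h(\xi/\lambda),\quad h(u)=\sum_jt_je(u\cdot y_j).
\]
Here $b_{-\xi}=\bar b_\xi$ and $b_\xi=O(|a_\xi|)$. By (D), $v_E=\sum|b_\xi|^2$ tends to $v=\int|h|^2d\rho$, which is the variance of $\sum t_jG(y_j)$. For fixed $m$,
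\[
\mathbb E[Y^m]=\sum_{\xi_1+\dots+\xi_m=0}b_{\xi_1}\cdots b_{\xi_m}.
\]
Every tuple in this sum splits into non-degenerate relations of length at least $2$. For a given partition of the indices into blocks of sizes $\ell_1,\dots,\ell_s$, the tuples that split in this way have total absolute weight $O(S_{\ell_1}\cdots S_{\ell_s})$. Since $S_2=1$, this is $o(1)$ by (I) unless all blocks are pairs. In particular the odd moments tend to $0$.

For even $m$, each of the $(m-1)!!$ pairings contributes exactly $v_E^{m/2}$. A tuple is counted more than once only if two of its pairs use the same $\pm\xi$, and such tuples have total absolute weight $O(\sum|a_\xi|^4)=O(\|a\|_\infty^2)=o(1)$. So $\mathbb E[Y^m]\to(m-1)!!\,v^{m/2}$, and $Y$ converges in law to the centered Gaussian of variance $v$.
\end{proof}

\section{Counting the nodal domains}

First we bound the integrand in \eqref{id}. This is a Faber--Krahn inequality, which we prove by Nash's Fourier argument.

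\begin{lemma}\label{L2}
Every nodal domain $D$ of $f$ has $|D|\ge1/(30E)$.
\end{lemma}

\begin{proof}
The function $u=f1_D$ is Lipschitz, with $\nabla u=1_D\nabla f$ almost everywhere. Thus $\int|\nabla u|^2=\int\nabla u\cdot\nabla f=4\pi^2E\|u\|_2^2$, that is, $\sum|k|^2|\hat u(k)|^2=E\|u\|_2^2$. So the frequencies with $|k|^2\le2E$ carry at least half of $\|u\|_2^2$. There are at most $(2\sqrt{2E}+1)^2\le15E$ of them, and $|\hat u(k)|^2\le|D|\,\|u\|_2^2$ for each.
\end{proof}

For $g\in C(\R^2)$, let $D(g)$ be the component of $\{g\ne0\}$ containing the origin (empty if $g(0)=0$). Let $A_\lambda(g)$ be the area of its image in $\R^2/\lambda\Z^2$. By path lifting, the map $y\mapsto x+y/\lambda$ sends $D(F_x)$ onto $D_x$. Hence $A_\lambda(F_x)=E|D_x|$, and \eqref{id} reads
\be\label{mean}
\frac{N_f}E=\mathbb E\Big[\frac1{A_\lambda(F_x)}\Big].
\ee

Call $g$ \emph{regular} if it is $C^1$, $g(0)\ne0$, $g$ and $\nabla g$ have no common zero, and $D(g)$ either is bounded or has infinite area.

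\begin{lemma}\label{L3}
If $g$ is regular, $g_n\to g$ in $C(\R^2)$ and $\lambda_n\to\infty$, then $A_{\lambda_n}(g_n)\to|D(g)|$ in $(0,\infty]$.
\end{lemma}

\begin{proof}
Write $D=D(g)$ and assume $g(0)>0$. Any compact subset of $D$ lies in a compact connected set $K\subset D$ containing $0$. For large $n$ we have $g_n>0$ on $K$, so $K\subset D(g_n)$, and $K$ injects into $\R^2/\lambda_n\Z^2$. Thus $\liminf A_{\lambda_n}(g_n)\ge|D|$, which settles the case $|D|=\infty$.

Now let $D$ be bounded. By the implicit function theorem, $\partial D$ has measure zero, and each of its points has a neighborhood in which $\{g\ge0\}$ coincides with $\overline D$. So for small $\ve>0$, $g$ is negative on the compact set $\{y:\dist(y,D)=\ve\}$. For large $n$ the same holds for $g_n$, while $g_n(0)>0$. Then $D(g_n)$ cannot meet this set, and
\[
A_{\lambda_n}(g_n)\le|D(g_n)|\le|\{y:\dist(y,D)<\ve\}|.
\]
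The right side tends to $|\overline D|=|D|$ as $\ve\to0$.
\end{proof}

The argument with $K$ also shows that $A_\lambda$ and $|D(\cdot)|$ are lower semicontinuous on $C(\R^2)$, hence measurable. Below, $1/\infty=0$.

\begin{lemma}\label{L4}
Almost surely $G$ is regular, and $\bar\nu=\mathbb E\big[1/|D(G)|\big]$.
\end{lemma}

\begin{proof}
We use two textbook facts \cite[Ch.~3 and 6]{A-W}. The first is Bulinskaya's lemma: a random $C^1$ map $\R^2\to\R^3$ with uniformly bounded one-point densities almost surely has no zero. It applies to $(G,\nabla G)$, whose covariance matrix at each point is $\operatorname{diag}(1,2\pi^2,2\pi^2)$. Also $G(0)\ne0$ almost surely.

The second is Rice's formula: a smooth centered stationary Gaussian process of variance $1$, whose derivative has variance $\kappa$, has on average $\sqrt\kappa/\pi$ zeros per unit length. By isotropy it applies to $G$ on $\partial B_R$, with $\kappa=2\pi^2$. So the number $z_R$ of zeros on this circle has mean $O(R)$.

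Let $w(y)$ be the reciprocal area of the nodal domain of $G$ containing $y$. Let $w_\infty(y)=w(y)$ if that domain is unbounded, and $w_\infty(y)=0$ otherwise. A domain contained in $B_R$ contributes exactly $1$ to $\int_{B_R}w$. Any other domain meeting $B_R$ contributes at most $1$ and contains a component of $\partial B_R\setminus\{G=0\}$. Therefore
\[
n_R\le\int_{B_R}w\le n_R+z_R+1,\qquad \int_{B_R}w_\infty\le z_R+1.
\]
Take expectations, use stationarity, divide by $\pi R^2$ and let $R\to\infty$. The first inequalities show that the limit \eqref{nu} exists and equals $\mathbb E[w(0)]$. The last one gives $\mathbb E[w_\infty(0)]=0$, so almost surely $D(G)$ is bounded or has infinite area.
\end{proof}

Now assume (D) and (I). By Lemma \ref{L1} and Skorokhod's representation theorem, the fields $F_x$ and $G$ can be realized on one probability space so that $F_x\to G$ almost surely. By Lemmas \ref{L3} and \ref{L4}, $1/A_\lambda(F_x)\to1/|D(G)|$ almost surely. By Lemma \ref{L2} these variables are at most $30$. Bounded convergence in \eqref{mean} gives $N_f/E\to\mathbb E[1/|D(G)|]=\bar\nu$.

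The hypotheses of \cite[Proposition 1]{Bo} are a special case. There all $|a_\xi|$ are equal, so that $|a_\xi|=W^{-1/2}$ after normalization. The set $\lambda^{-1}\cE$ becomes equidistributed, which is (D) and forces $W\to\infty$. Finally, condition $I(\gamma,B)$ asks that for $3\le\ell\le B$ there be at most $W^{\gamma\ell}$ non-degenerate relations of length $\ell$, and this gives $S_\ell\le W^{(\gamma-1/2)\ell}$. We have obtained

\begin{proposition}\label{P}
Every sequence of eigenfunctions \eqref{f} satisfying {\rm(D)} and {\rm(I)} obeys \eqref{main}. In particular, \eqref{main} holds if all $|a_\xi|$ are equal, $\lambda^{-1}\cE_E$ becomes equidistributed on $S^1$, and $\cE_E$ satisfies $I(\gamma,B(E))$ with a fixed $\gamma<\frac12$ and $B(E)\to\infty$.
\end{proposition}

\section{The arithmetical hypotheses}

Let $\Omega$ be the set of positive integers whose prime factors are all $\equiv1\pmod4$. Identify $\Z^2$ with $\Z[i]$ and factor each such prime as $p=\pi_p\bar\pi_p$, with $\theta_p=\arg\pi_p\in(0,\pi/4)$. For $E=\prod p^{e_p}\in\Omega$, the points of $\cE_E$ are
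\be\label{points}
i^s\prod_{p\mid E}\pi_p^{j_p}\bar\pi_p^{\,e_p-j_p},\qquad 0\le s\le3,\quad0\le j_p\le e_p.
\ee
Thus $W=4\tau(E)$, where $\tau$ is the divisor function.

When all $|a_\xi|$ are equal, (D) means that $\hat\rho_E(k)=W^{-1}\sum(\xi/\lambda)^k$ tends to $0$ for each $k\ge1$. By \eqref{points}, this coefficient vanishes unless $4\mid k$, and then
\be\label{weyl}
\hat\rho_E(k)=\prod_{p\mid E}\frac{\sin\big((e_p+1)k\theta_p\big)}{(e_p+1)\sin k\theta_p}.
\ee
The denominators are non-zero because $\pi_p^k\ne\bar\pi_p^k$. Each factor has modulus at most $1$, and equals $\cos k\theta_p$ if $e_p=1$.

As for (I), let $M_\ell(E)$ be the number of distinct vectors $(\xi_2/\xi_1,\dots,\xi_\ell/\xi_1)$ arising from non-degenerate relations in $\cE_E$. Fix such a vector and sum over $\xi_1$, applying Cauchy--Schwarz to $|a_{\xi_1}a_{\xi_2}|$. For arbitrary coefficients this gives
\be\label{shape}
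S_\ell\le M_\ell(E)\,\|a\|_\infty^{\ell-2}.
\ee

We treat typical $E$ first. Let $\mathbb P_X$ be the uniform probability on $\Omega_X=\Omega\cap[1,X]$. We use Hecke's theorem \cite{H} that the $\theta_p$ are equidistributed in $(0,\pi/4)$, and Landau's theorem \cite{L} that $|\Omega_X|\sim cX/\sqrt{\log X}$ with $c>0$. For $d\in\Omega$, $d>1$, we have $\mathbb P_X(d\mid E)=|\Omega_{X/d}|/|\Omega_X|$, and hence
\be\label{div}
\lim_{X\to\infty}\mathbb P_X(d\mid E)=\frac1d,\qquad
\sup_X\,\mathbb P_X(d\mid E)\ll\frac{\log d}d.
\ee
For the second bound, note that $\log2X\ll\log(2X/d)\log d$ when $d\le X$.

The next lemma is a qualitative form of a result of Erd\H os and Hall \cite{E-H}.

\begin{lemma}\label{L5}
Let all $|a_\xi|$ be equal and fix $k\ge1$. As $X\to\infty$, we have $\hat\rho_E(k)\to0$ and $W\to\infty$ in $\mathbb P_X$-probability.
\end{lemma}

\begin{proof}
We may assume $4\mid k$. By Hecke's theorem, the primes in $\Omega$ with $|\cos k\theta_p|\le\frac12$ form a positive proportion of all primes. So there is a finite set of them for which $L=\sum(p^{-1}-p^{-2})$ is as large as we wish. Let $\omega$ count the primes in this set with $e_p=1$. By \eqref{div} and inclusion--exclusion, the events $e_p=1$ become independent as $X\to\infty$, with probabilities $p^{-1}-p^{-2}$. By Chebyshev's inequality, $\omega\ge L/2$ with limiting probability at least $1-4/L$. Finally, $W\ge2^\omega$, and $|\hat\rho_E(k)|\le2^{-\omega}$ by \eqref{weyl}.
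\end{proof}

The scarcity of relations for typical $E$ is due to Bombieri and Bourgain \cite{B-B}, as is the idea of solving a relation for its largest prime. The form we need has a short proof.

\begin{lemma}\label{L6}
Given $\ell\ge3$ and $\ve>0$, there is $C$ such that $\mathbb P_X(M_\ell(E)>C)<\ve$ for all $X$.
\end{lemma}

\begin{proof}
Call $d\in\Omega$, $d>1$, \emph{exceptional} if $\cE_d$ has a non-degenerate relation of length $\ell$ whose terms have no common prime factor in $\Z[i]$. Write such a $d$ as $mp$, with $p$ its largest prime factor. We claim that each $m$ allows only $O_\ell(\tau(m)^\ell)$ values of $p$.

If $p\mid m$, then $p$ is the largest prime factor of $m$. Otherwise each term of the relation is $\pi_p\eta$ or $\bar\pi_p\eta$ with $\eta\in\cE_m$, and both kinds occur. Collecting them gives $\pi_pU+\bar\pi_pV=0$, where $U,V\ne0$ by non-degeneracy. The ratio $\pi_p/\bar\pi_p=-V/U$ determines $p$, and there are at most $(2|\cE_m|)^\ell$ possible pairs $(U,V)$. This proves the claim.

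Let $m>1$ and write $m=qn$, with $q$ its largest prime factor. Then $p\ge q$ and $\tau(m)\le2\tau(n)$. Also $\log d\le\tau(m)\log p$, since $d$ has at most $\tau(m)$ prime factors counted with multiplicity. Therefore
\[
\sum_{d\text{ exceptional}}\frac{\log d}d
\ \ll_\ell\ 1+\sum_{q\text{ prime}}\frac{\log q}{q^2}\sum_n\frac{\tau(n)^{\ell+1}}n,
\]
where $n$ runs over the integers with no prime factor above $q$. The inner sum is at most $\prod_{p\le q}(1+C_\ell/p)\ll_\ell(\log q)^{C_\ell}$, so the series converges.

By \eqref{div} we can thus choose $K$, independent of $X$, so that with probability greater than $1-\ve$ the integer $E$ has no exceptional divisor above $K$. For such $E$, dividing a non-degenerate relation by the greatest common divisor of its terms gives a relation in some $\cE_d$ with $d\le K$. The ratios $\xi_j/\xi_1$ are unchanged, so $M_\ell(E)\le\sum_{d\le K}|\cE_d|^\ell$.
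\end{proof}

For equal $|a_\xi|$, the quantity
\[
\sum_{k\ge1}2^{-k}|\hat\rho_E(k)|+\sum_{\ell\ge3}2^{-\ell}\min(1,S_\ell)
\]
depends only on $E$. By Lemmas \ref{L5}, \ref{L6} and \eqref{shape}, its mean over $\Omega_X$ tends to $0$. Hence it tends to $0$ along a subset of $\Omega$ of relative density one, and there (D) and (I) hold. Proposition \ref{P} gives

\begin{theorem}\label{T2}
There is a subset of $\Omega$ of relative density one along which \eqref{main} holds for all eigenfunctions \eqref{f} with equal $|a_\xi|$.
\end{theorem}

We pass to $E\in\Omega$ with at most $r$ distinct prime factors. Evertse, Schlickewei and Schmidt \cite[Theorem 1.1]{E-S-S} proved the following. In a subgroup of $(\mathbb C^*)^n$ of finite rank $s$, the equation $x_1+\dots+x_n=1$ has at most $\exp\big((6n)^{3n}(s+1)\big)$ solutions with no vanishing non-empty sub-sum.

Take $n=\ell-1$ and $x_j=-\xi_{j+1}/\xi_1$. By \eqref{points}, each $x_j$ lies in the group generated by $i$ and the $\pi_p/\bar\pi_p$ with $p\mid E$, so we may take $s\le nr$. Thus $M_\ell(E)=O_{\ell,r}(1)$. By \eqref{shape}, \emph{for such $E$ hypothesis {\rm(D)} implies {\rm(I)}}, whatever the coefficients.

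If the primes themselves are fixed, then $E\to\infty$ forces $\max e_p\to\infty$. So \eqref{weyl} tends to $0$, and (D) holds for equal $|a_\xi|$. Proposition \ref{P} now yields the two remaining statements.

\begin{theorem}\label{T3}
Fix primes $p_1,\dots,p_r\equiv1\pmod4$. Then \eqref{main} holds for eigenfunctions \eqref{f} with equal $|a_\xi|$, as $E=p_1^{e_1}\cdots p_r^{e_r}\to\infty$.
\end{theorem}

\begin{theorem}\label{T4}
Fix $r$, and let $E\to\infty$ through elements of $\Omega$ with at most $r$ distinct prime factors, which may vary with $E$. Then \eqref{main} holds for every sequence of eigenfunctions \eqref{f} such that $\rho_E\to\rho$ weakly.
\end{theorem}

\section{Closing comments}

The argument of Section 3 also gives the distribution of the areas. Under (D) and (I), for any bounded continuous $\phi$ on $(0,\infty)$,
\[
\frac1E\sum_D\phi(E|D|)=\mathbb E\Big[\frac{\phi(A_\lambda(F_x))}{A_\lambda(F_x)}\Big]
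\longrightarrow\mathbb E\Big[\frac{\phi(|D(G)|)}{|D(G)|}\Big].
\]
Here the sum is over the nodal domains of $f$, and the last integrand is $0$ when $|D(G)|=\infty$.

Bourgain raised the possibility that (D) alone implies \eqref{main} for arbitrary $E$. We do not settle this. The recent preprints \cite{X-Z} and \cite{Z-Z} concern uniform bounds for moments of toral eigenfunctions, that is, estimates of the type $S_\ell=O(1)$, whereas Lemma \ref{L1} uses $S_\ell=o(1)$.

\begin{thebibliography}{B-M-W}

\bibitem[A-B-L]{A-B-L} M.~Abert, N.~Bergeron, E.~Le Masson, \emph{Eigenfunctions and random waves in the Benjamini--Schramm limit}, arXiv:1810.05601.

\bibitem[A-W]{A-W} J.-M.~Aza\"\i s, M.~Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}, Wiley, 2009.

\bibitem[B-M-W]{B-M-W} D.~Beliaev, S.~Muirhead, I.~Wigman, \emph{Mean conservation of nodal volume and connectivity measures for Gaussian ensembles}, arXiv:1901.09000.

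\bibitem[B-B]{B-B} E.~Bombieri, J.~Bourgain, \emph{A problem on sums of two squares}, Int. Math. Res. Not. (2015), no.~11, 3343--3407.

\bibitem[Bo]{Bo} J.~Bourgain, \emph{On toral eigenfunctions and the random wave model}, Israel J. Math. 201 (2014), 611--630; arXiv:1303.2881.

\bibitem[B-W]{B-W} J.~Buckley, I.~Wigman, \emph{On the number of nodal domains of toral eigenfunctions}, arXiv:1511.04382.

\bibitem[E-H]{E-H} P.~Erd\H os, R.~R.~Hall, \emph{On the angular distribution of Gaussian integers with fixed norm}, Discrete Math. 200 (1999), 87--94.

\bibitem[E-S-S]{E-S-S} J.-H.~Evertse, H.~P.~Schlickewei, W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

\bibitem[G]{G} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem[H]{H} E.~Hecke, \emph{Eine neue Art von Zetafunktionen und ihre Beziehungen zur Verteilung der Primzahlen II}, Math. Z. 6 (1920), 11--51.

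\bibitem[I]{I} M.~Ingremeau, \emph{Local weak limits of Laplace eigenfunctions}, arXiv:1712.03431.

\bibitem[L]{L} E.~Landau, \emph{Handbuch der Lehre von der Verteilung der Primzahlen}, vol.~2, Teubner, 1909.

\bibitem[N-S1]{N-S1} F.~Nazarov, M.~Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem[N-S2]{N-S2} F.~Nazarov, M.~Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, arXiv:1507.02017.

\bibitem[R-S]{R-S} \'A.~Romaniega, A.~Sartori, \emph{Nodal set of monochromatic waves satisfying the Random Wave Model}, arXiv:2011.03467.

\bibitem[X-Z]{X-Z} G.~Xie, C.~Zhang, \emph{Sharp bounds for toral eigenfunctions and threefold additive energy on circles}, arXiv:2610.37423.

\bibitem[Z-Z]{Z-Z} L.~Zhang, W.~Zhang, \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, arXiv:2612.21341.

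\end{thebibliography}

\end{document}
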